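# EXACT AMPLITUDES OF BIFRACTAL SCALING IN THE LOCALISED ONE-DIMENSIONAL ANDERSON MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the moments $S_q$ of the probability density of a particle released from one site of a weakly disordered chain. De Toro Arias and Luck argued heuristically that their infinite-time values are bifractal functions of the localisation length $\xi_0$, and left the amplitudes undetermined. We prove this law for every $q>0$, for a class of bounded potentials containing the uniform one, and we identify every leading amplitude. For $q<2$ the amplitude is an explicit integral. For $q=2$ we obtain $S_2\approx\lambda\ln\xi_0/\xi_0$, with a closed formula giving $\lambda\approx0.259$. For $q>2$ the amplitude is a universal functional of two Schrödinger operators with opposite white-noise potentials. These results follow from the limiting law of the local density, and from a localisation estimate which is uniform in disorder strength and in energy.

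## 1 INTRODUCTION

A wave packet on a disordered chain eventually stops spreading. At weak disorder its final shape involves two very different lengths, because states near the band edges are much more localised than the others. The present work determines the statistics of this final state on both scales and in between.

The wavefunction obeys
$$
i\frac{d\psi_n}{dt}=(H\psi)_n=\psi_{n+1}+\psi_{n-1}+v_n\psi_n,\qquad\psi_n(0)=\delta_{n,0},\tag{1.1}
$$
with $v_n=\sigma\omega_n$. The $\omega_n$ are independent, with zero mean and unit variance. Their common density $h$ is bounded, has compact support, and exceeds a positive constant on some interval. We set $\xi_0=8/\sigma^2$ and $P_n(t)=|\psi_n(t)|^2$. The dynamical participation numbers are
$$
S_q(t)=\sum_n\mathbb E\,P_n(t)^q.\tag{1.2}
$$

De Toro Arias and Luck [1] predicted that, as $\sigma\to0$,
$$
S_q(\infty)\approx B_q\,\xi_0^{-\tau(q)}\quad(q\ne2),\qquad\tau(q)=\min\Big(q-1,\frac{2q-1}3\Big),\tag{1.3}
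$$
and that $S_2(\infty)\approx(\lambda\ln\xi_0+\mu)/\xi_0$. Their argument neglects interference and replaces eigenstates by flat profiles. It gives no amplitude. The values $\lambda\approx0.25$ and $B_3\approx2.5$ were fitted to simulations with uniform disorder.

Our results involve the following objects.

- **Gogolin's profile [2] and its average over the band:**
$$
f(y)=\frac{\pi^2}8\int_0^\infty k\sinh\pi k\Big(\frac{1+k^2}{1+\cosh\pi k}\Big)^2e^{-(1+k^2)|y|/2}\,dk,\tag{1.4}
$$
$$
F(y)=\int_0^\pi\frac{dp}{\pi\sin^2p}\,f\Big(\frac y{\sin^2p}\Big).\tag{1.5}
$$

- **The edge field.** Let $B$ be a two-sided standard Brownian motion, and $\mathcal H_\pm=-d^2/dx^2\pm B'(x)$. Almost surely these operators are limit point at both infinities and have pure point spectrum [3]. Let $\varphi_\beta$ run over the real normalised eigenfunctions of both, and let $\vartheta_\beta$ be independent uniform phases. We set
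$$
\Psi(x)=\sum_\beta e^{i\vartheta_\beta}\varphi_\beta(0)\varphi_\beta(x).\tag{1.6}
$$
Convergence of this series in mean square is part of the proof.

We write $\|X\|_r=(\mathbb E|X|^r)^{1/r}$. Norms without a subscript are Hilbert space or operator norms.

**Theorem 1.** *As $t\to\infty$, $P_n(t)$ converges in law to a random variable $P_n(\infty)$. As $\sigma\to0$, the following hold.*

*(a) If $|n|\gg\xi_0^{1/3}$ and $n=O(\xi_0)$, then $\xi_0P_n(\infty)/F(n/\xi_0)$ converges in law to an exponential variable of mean one.*

*(b) If $n=\lfloor x\sigma^{-2/3}\rfloor$, then $\sigma^{-4/3}P_n(\infty)$ converges in law to $|\Psi(x)|^2$.*

*(c) For all $n$ and $r\ge1$, with positive constants independent of $\sigma$,*
$$
\|P_n(\infty)\|_r\le\frac{C_r\,e^{-c_r|n|/\xi_0}}{\xi_0^{1/2}\,(|n|+\xi_0^{1/3})^{1/2}}.\tag{1.7}
$$

**Theorem 2.** *For every $q>0$ the limit $S_q(\infty)$ exists. As $\sigma\to0$, $\xi_0^{\tau(q)}S_q(\infty)\to B_q\in(0,\infty)$ for $q\ne2$, and $\xi_0S_2(\infty)/\ln\xi_0\to\lambda$, where*
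$$
B_q=\Gamma(q+1)\int_{-\infty}^\infty F(y)^q\,dy\qquad(q<2),\tag{1.8}
$$
$$
\lambda=\frac\pi{48}\left(\int_0^\infty\frac{(1+4k^2)\sqrt{1+k^2}}{\cosh^2(\pi k/2)}\,dk\right)^2,\tag{1.9}
$$
$$
B_q=2^{2q-1}\int_{-\infty}^\infty\mathbb E|\Psi(x)|^{2q}\,dx\qquad(q>2).\tag{1.10}
$$
*For $q\le2$, the time average of $\sum_nP_n(t)^q$ in a single sample, rescaled in the same way, converges in probability to the same constant. For $q>2$ it converges in law to (1.10) with the average taken over the phases only.*

The closest earlier results concern either the mean density or single eigenstates. The profile (1.4) comes from Berezinskii's diagrammatic method [2], and has been averaged over energy to describe wave packets [4, 5]. The Brownian shape of eigenstates appears in refs. [6, 7]. The band-edge scaling is due to Derrida and Gardner [8], and ref. [9] gives an edge scaling limit for finite chains. The moments (1.2) are non-linear in the density, so they also require control of correlations between energies, uniformly up to the edges. To our knowledge, neither a proof of (1.3) nor the amplitudes (1.8)–(1.10) have been given before.

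The paper is organised as follows. Section 2 deals with the limit $t\to\infty$. Section 3 contains estimates which are uniform in $\sigma$. Section 4 derives the two scaling limits and the amplitudes. Section 5 is a short discussion.

## 2 THE LONG-TIME LIMIT AT FIXED DISORDER

We use the Kunz–Souillard theorem [10]: $H$ almost surely has a basis of real eigenvectors $\varphi^\alpha$, with simple eigenvalues $E^\alpha$, and
$$
\mathbb E\sum_\alpha|a_n^\alpha|\le C_\sigma e^{-c_\sigma|n|},\qquad a_n^\alpha=\varphi_0^\alpha\varphi_n^\alpha.\tag{2.1}
$$
In this notation $\psi_n(t)=\sum_\alpha e^{-iE^\alpha t}a_n^\alpha$.

Almost surely no eigenvector vanishes at any site. Otherwise two independent half-line operators would share an eigenvalue. This has probability zero, since a given energy is an eigenvalue of a half-line for at most one value of its boundary potential.

### 2.1 Squared eigenvectors

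**Lemma 1.** *Almost surely, the squares of eigenvectors with distinct energies are linearly independent.*

*Proof.* Almost surely the $v_m$ are algebraically independent over $\mathbb Q$ (a fact used for finite graphs in ref. [11]). Suppose that $\sum_{j=1}^kc_j(\varphi_m^j)^2=0$ for all $m$, with $c_1\ne0$. Let $\mathbb K_m$ be the field generated by $v_1,\dots,v_m$ and the $4k$ numbers $c_j,E^j,\varphi_0^j,\varphi_1^j$. Its transcendence degree is at least $m$, so it increases at all but finitely many steps. Hence, for large $m$, the later potentials are algebraically independent over $\mathbb K_m$.

Now $\varphi^j_{m+2k}$ is a polynomial over $\mathbb K_m$, of degree at most one in each of $v_{m+1},\dots,v_{m+2k-1}$. Extracting the coefficient of $(v_{m+1}v_{m+3}\cdots v_{m+2k-1})^2$ from the relation at site $m+2k$ gives the polynomial identity
$$
\sum_jc_j(\varphi_{m+1}^j)^2\prod_{i=1}^{k-1}(E^j-X_i)^2=0.
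$$
The choice $X_i=E^{i+1}$ leaves only the non-zero term $j=1$, a contradiction. ∎

### 2.2 Joint law of the eigenvalues

**Lemma 2.** *If $\mathcal Z\subset\mathbb R^k$ has measure zero, then almost surely no $k$-tuple of distinct eigenvalues lies in $\mathcal Z$.*

*Proof.* By Lemma 1, each tuple admits sites $m_1,\dots,m_k$ with $\det[(\varphi^j_{m_i})^2]\ne0$. There are countably many choices, so we fix these sites inside some interval $(-L,L)$. We freeze all potentials except $w=(v_{m_1},\dots,v_{m_k})$.

Let $\mathcal A_M$ be the set of energies for which both exterior half-lines carry solutions $u^\pm$ with $u^\pm_{\pm L}=1$ and $\|u^\pm\|\le M$. By Green's formula, $\Sigma_\pm(E)=u^\pm_{\pm(L+1)}$ is $M^2$-Lipschitz on $\mathcal A_M$. Every eigenvalue belongs to some $\mathcal A_M$.

An eigenvalue is a zero of the determinant of $H-E$ on $[-L,L]$, with $\Sigma_\pm(E)$ added to the end potentials. This matrix has a one-dimensional kernel. The gradient of its determinant with respect to $w$ is therefore a non-zero multiple of $(\varphi_{m_i}^2)_i$. So the $k$ equations have an invertible Jacobian in $w$.

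By the implicit function theorem, $w$ is given by one of countably many Lipschitz functions of $(E^j,\Sigma_-(E^j),\Sigma_+(E^j))_{j\le k}$. Lipschitz maps from subsets of $\mathbb R^k$ to $\mathbb R^k$ preserve null sets. Thus $w$ lies in a null set, and Fubini's theorem concludes. ∎

### 2.3 Random phases

Label the eigenstates by decreasing $|\varphi_0^\alpha|$. By Lemma 2, any finite set of eigenvalues has a joint density. The Riemann–Lebesgue lemma then gives
$$
\mathbb E\Big[X\exp\Big(-it\sum_\alpha j_\alpha E^\alpha\Big)\Big]\to0
$$
for every integrable $X$ and every non-zero finite integer sequence $j_\alpha$. The phases $E^\alpha t$ thus become uniform, mutually independent, and independent of the potential. With the domination provided by (2.1), we obtain
$$
P_n(\infty)=\Big|\sum_\alpha e^{i\vartheta_\alpha}a_n^\alpha\Big|^2,\qquad S_q(\infty)=\sum_n\mathbb E\,P_n(\infty)^q.\tag{2.2}
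$$
Lemma 2 also shows that the eigenvalues are rationally independent. By Weyl's theorem, the time average in a single sample equals the phase average $\langle\cdot\rangle$.

Define the power sums $Z_k(n)=\sum_\alpha(a_n^\alpha)^{2k}$. For integer $j$, multinomial expansion gives
$$
\langle P_n(\infty)^j\rangle\le j!\,Z_1^j.\tag{2.3}
$$
The left side is a fixed polynomial in the $Z_k$, which reduces to $j!Z_1^j$ when $Z_2=Z_3=\dots=0$. By (2.3), these moments determine the law. It therefore suffices to find the limits in probability of the rescaled $Z_k$.

## 3 ESTIMATES UNIFORM IN THE DISORDER STRENGTH

From now on $\sigma$ is small, and constants depend neither on $\sigma$ nor on energy. Multiplying $\psi_n$ by $(-1)^n$ changes $(E,v)$ into $(-E,-v)$, so we only discuss $0\le E\le2+C\sigma$.

### 3.1 Local scales

To each energy we attach
$$
\kappa=\max(|E-2|^{1/2},\sigma^{2/3}),\quad\xi=\frac{\kappa^2}{\sigma^2},\quad\ell=\begin{cases}\lceil\xi\rceil&(E\le2)\\ \lceil1/\kappa\rceil&(E>2)\end{cases},\quad\eta=\frac\kappa\ell,\quad\Theta=\frac\xi\ell.\tag{3.1}
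$$
We have $\kappa\ell\ge1$, $\Theta\ge1/2$, $\eta\le C\sigma$ and $\ell\ge c\sigma^{-1/2}$. The ratio $\Theta$ is large only far beyond the band edge.

We cut the energy axis into consecutive *cells* $I=[E,E+\eta)$. All scales vary by bounded factors across a cell. For a sequence $u$, put $X_m=(u_m,(u_{m+1}-u_m)/\kappa)$ and $R_m=|X_m|$.

**Lemma 3.** *Let $\mathcal B$ be an interval of between $\ell$ and $A\ell$ sites. There is a function $\mathcal K\ge1$ of the potentials in $\mathcal B$, with $\|\mathcal K\|_r\le C_{A,r}$ for all $r$, having the following properties. If $|z-E|\le A\eta$ and $(H-z)u=g$ on $\mathcal B$, then for all bonds $m,m'$ touching $\mathcal B$,*
$$
R_m\le\mathcal K\Big(R_{m'}+\kappa^{-1}\sum_{j\in\mathcal B}|g_j|\Big).\tag{3.2}
$$
*If $g=0$, then for every subinterval $\mathcal B'$ of $\ell$ sites,*
$$
R_m\le\mathcal K\,\ell^{-1}\sum_{j\in\mathcal B'}|u_j|.\tag{3.3}
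$$
*The same holds if complex terms $w_m=O(\eta)$ are added to the potentials, the pairs $(v_m,w_m)$ being independent.*

*Proof.* For $g=0$ we have $X_m=(1+\kappa^{-1}(z-E-v_m)\mathcal N)T_0X_{m-1}$, with
$$
\mathcal N=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad T_0=\begin{pmatrix}1&\kappa\\(E-2)/\kappa&E-1\end{pmatrix}.
$$
The powers $T_0^m$ are bounded for $|m|\le A\ell$. If $\kappa\ell$ is bounded, this follows from $T_0=1+O(\kappa)$. Otherwise $E=2\cos p$ with $\sin p\asymp\kappa$, and $T_0^m=\cos mp+(T_0-\cos p)\sin mp/\sin p$.

Write the product of the first $m$ steps as $T_0^mM_m$. The increment $M_m-M_{m-1}$ is the sum of a martingale difference of relative size $O(\sigma/\kappa)=O(\ell^{-1/2})$ and a term of relative size $O(\eta/\kappa)=O(1/\ell)$. Any $w_m$ joins the second term. Let $y_m$ be the $L^r$ norm of $\max_{j\le m}\|M_j\|$, with $r\ge2$. Burkholder's inequality gives
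$$
y_m^2\le C+C\ell^{-1}\sum_{j<m}y_j^2,
$$
so that $y_m\le C$. The inverses obey the same bound, since the determinants equal one. Cauchy's formula on $|z-E|=2A\eta$ makes it uniform in $z$. Variation of constants yields (3.2).

For (3.3), choose a solution $D$ with $R_m(D)=1$ whose Wronskian $W$ with $u$ has modulus $\kappa R_m(u)$. Let $\chi$ be a tent function of unit height supported in $\mathcal B'$. Summation by parts gives
$$
W\sum_j\chi_j=\sum_ju_j\big[\chi_j(D_{j+1}-D_j)+\chi_jD_j-\chi_{j-1}D_{j-1}\big].
$$
The bracket is $O(\mathcal K\kappa)$, because $1/\ell\le\kappa$. Enlarging $\mathcal K$ proves (3.3). ∎

Let $G=(H-z)^{-1}$ and $\mu_n(I)=\sum_{E^\alpha\in I}(\varphi_n^\alpha)^2$. Apply (3.3) to $u=G\delta_n$, on a block next to $n$, and use $\|u\|^2=\operatorname{Im}G_{nn}/\operatorname{Im}z$. For fixed non-real $\zeta$ we get
$$
|G_{nn}(E+\eta\zeta)|\le C_\zeta\mathcal K^2/\kappa,\qquad\mu_n(I)\le2\eta\operatorname{Im}G_{nn}(E+i\eta)\le C\mathcal K^2/\ell.\tag{3.4}
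$$

### 3.2 Density of the Riccati variable

**Lemma 4.** *Let $Y_j=E-v_j-1/Y_{j-1}$, with $Y_0\in\mathbb R\cup\{\infty\}$ independent of $v_1,v_2,\dots$. The density $\rho$ of $Y_{\ell+1}$ obeys $\|\rho\|^2\le C\Theta^{1/2}/\kappa$.*

*Proof.* We may fix $Y_0$. We deform contours in the potentials, an idea used for the density of states in ref. [12].

Write $h$ as a mixture of the uniform law on an interval $[x_-,x_+]$ and another law. Let $\phi(x)=(x-x_-)(x_+-x)$. Put $\phi_j=\phi(\omega_j)$ if $\omega_j$ is drawn from the uniform component, and $\phi_j=0$ otherwise.

For $k>0$, the function $e^{-ik/Y_\ell}$ is bounded and analytic in $v_1,\dots,v_\ell$ in the lower half-plane. In each uniform component, move the contour from $x$ to $x-i\ell^{-1/2}\phi(x)$. Each Jacobian has modulus at most $1+C/\ell$. Hence
$$
|\hat\rho(k)|\le C|\hat h(\sigma k)|\,\mathbb E\,e^{-kD},\qquad D=\operatorname{Im}\Big(\frac{-u_\ell}{u_{\ell+1}}\Big)=\gamma\sum_{j=1}^\ell\frac{\phi_j|u_j|^2}{|u_{\ell+1}|^2}.
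$$
Here $\gamma=\sigma\ell^{-1/2}=\eta\Theta^{-1/2}$, and $u$ is the solution for the potentials $v_j-i\gamma\phi_j$. Plancherel's formula gives
$$
\|\rho\|^2\le C\,\mathbb E\min(1/D,1/\sigma).\tag{3.5}
$$

Call a site *damped* if $\phi_j\ge\frac12\max\phi$. Let $d_j$ be the distance from $j$ to the nearest pair of consecutive damped sites in $[1,\ell]$. Then $\mathbb P(d_j\ge d)\le Ce^{-cd}$ for $d\le\ell$. The event that no such pair exists contributes $O(e^{-c\ell}/\sigma)=O(1)$ to (3.5).

For any $\varepsilon>0$ and small enough $\sigma$, ordinary transfer matrices over $d$ sites have norm at most $C_\varepsilon e^{\varepsilon d}$. Indeed, each step is within $O(\sigma)$ of a free one inside the band, whose powers grow at most linearly. Propagating from the nearest damped pair gives
$$
\sum_j|u_j|\le C\sum_{i\ \rm damped}A_i|u_i|,\qquad A_i=\sum_{j=1}^\ell e^{\varepsilon|i-j|}\,\mathbf 1(d_j\ge|i-j|-1).
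$$
For small $\varepsilon$ we have $\|A_i\|_4\le C$. By (3.3) and the Cauchy–Schwarz inequality, $1/D\le C\mathcal K^2\gamma^{-1}\ell^{-2}\sum_iA_i^2$. The mean of this bound is at most $C/(\gamma\ell)=C\Theta^{1/2}/\kappa$. ∎

### 3.3 Decay of eigenvector correlations

Let $\Gamma_n(I)=\sum_{E^\alpha\in I}|a_n^\alpha|$. We denote by $H'$ the restriction of $H$ to $[-L,L]$, with an arbitrary real number $b$ added to $v_L$.

**Proposition 5.** *For every cell, every site and every $r\ge1$,*
$$
\|\Gamma_n(I)\|_r\le C_r\,\xi^{-1}e^{-c_r|n|/\xi}.\tag{3.6}
$$
*For cells with bounded $\Theta$, the same holds for $H'$, uniformly in $b$ and in $L\ge C\ell$.*

*Proof. Step 1: the Kunz–Souillard formula [10].* Take $n\ge1$ and a finite chain extending $C\ell$ sites beyond $0$ and $n$. Let $u^\pm$ be the solutions obeying the right and left boundary conditions.

Change variable from $v_0$ to the eigenvalue, using $\partial E^\alpha/\partial v_0=(\varphi_0^\alpha)^2$. We then have to average $|u_n^+/u_0^+|=\prod_{j=1}^n|s_j|^{-1}$, where $s_j=u^+_{j-1}/u^+_j=E-v_j-1/s_{j+1}$. This gives
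$$
\mathbb E\,\Gamma_n(I)=\int_IdE\,(U\rho_-,T^{n-1}\rho_+).\tag{3.7}
$$
Here $\rho_-$ and $\rho_+$ are the densities of $u_1^-/u_0^-$ and $s_n$, and
$$
U\Phi(x)=|x|^{-1}\Phi(1/x),\qquad T\Phi(Y)=\int h_\sigma(E-Y-x)\,U\Phi(x)\,dx,
$$
with $h_\sigma$ the density of $v_0$. On $L^2(\mathbb R)$, $U$ is unitary and $T$ is a contraction.

*Step 2: contraction on the scale $\xi$.* We use an uncertainty principle, in the spirit of ref. [13]. Let $N\asymp\xi$ be a multiple of $\ell$. Take $\|\Phi_0\|=1$, and put $\Phi_j=T^j\Phi_0$ and $\delta=1-\|\Phi_N\|^2$. Since $1-|\hat h(s)|^2\ge c\min(1,s^2)$, telescoping gives
$$
\sum_{j=1}^N\int\min(1,\sigma^2k^2)|\hat\Phi_j(k)|^2dk\le C\delta.
$$
Let $J=[1-A\kappa,1+A\kappa]$, and split $\Phi_j$ at the frequency $k_0=\varepsilon/(A\kappa)$. The low-frequency part is bounded pointwise by $(k_0/\pi)^{1/2}$. As $N\sigma^2k_0^2\asymp\varepsilon^2/A^2$, we obtain
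$$
\frac1N\sum_j\int_J|\Phi_j|^2\le2\varepsilon+C_{A,\varepsilon}\,\delta.\tag{3.8}
$$

On the other hand, start the chain $Y_j=u_{j+1}/u_j$ of Lemma 4 with the density $|\Phi_0|^2$. By Jensen's inequality, the density of $Y_j$ dominates $|\Phi_j|^2$. Their masses differ by at most $\delta$, so $\int_J|\Phi_j|^2\ge\mathbb P(Y_j\in J)-\delta$.

On each block of $\ell$ sites, (3.3) gives $\ell^{-1}\sum_j|u_j|/R_j\ge1/\mathcal K$. Moreover $|u_j|/R_j\le\mathbf 1(Y_j\in J)+1/A$. For large $A$, the left side of (3.8) is therefore at least $c_0-\delta$, with $c_0>0$. Taking $\varepsilon=c_0/4$ gives $\delta\ge c$, that is, $\|T^N\|\le1-c$.

Lemma 4 and (3.7) now yield
$$
\mathbb E\,\Gamma_n(I)\le C\,\Theta^{1/2}\ell^{-1}e^{-c|n|/\xi}.\tag{3.9}
$$
This passes to the infinite chain, because total variation on an open interval is lower semicontinuous under weak convergence of spectral measures.

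*Step 3: cells beyond the edge.* Let $E\ge2+\sigma^{4/3}$. An eigenvector with energy in $I$ obeys $\kappa^2+\|\nabla\varphi\|^2\le\sum_mv_m\varphi_m^2$.

Cut the chain into blocks of $\ell$ sites. Let $V$ be the largest modulus of a sum of consecutive potentials in a block. With norms taken over that block, Abel summation bounds its contribution to $\sum v_m\varphi_m^2$ by
$$
V\big(\ell^{-1}\|\varphi\|^2+4\|\varphi\|\|\nabla\varphi\|\big)\le\|\nabla\varphi\|^2+\tfrac12(\kappa^2+9V^2)\|\varphi\|^2.
$$
Let $V_m$ be the same maximum over the sites within distance $\ell$ of $m$. It follows that $1\le\sum_m(3V_m/\kappa)^{2s}\varphi_m^2$ for $s=1$, and then for all $s\ge1$ by Jensen's inequality.

Multiply by $\varphi_0^2$, sum over the cell, and use translation invariance. Since $\|V_0\|_r\le C_r\sigma\ell^{1/2}$, (3.4) gives
$$
\mathbb E\,\mu_0(I)\le\mathbb E\big[(3V_0/\kappa)^{2s}\mu_0(I)\big]\le C_s\Theta^{-s}/\ell.\tag{3.10}
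$$

*Step 4: conclusion.* We have $\Gamma_n\le(\mu_0\mu_n)^{1/2}$. So all moments of $\ell\Gamma_n$ are bounded, by (3.4), while its mean is controlled by both (3.9) and (3.10). Hölder's inequality gives (3.6).

For $H'$ and bounded $\Theta$, Step 3 is not needed. At sites within $C\ell$ of an end, (3.3) bounds $\Gamma_n$ by $\mathcal K$ times its average over a block further inside. ∎

A dyadic range of $\kappa$ contains $O(\kappa\xi)$ cells inside the band, and $O(1)$ cells outside. Each cell contributes at most $\Gamma_n(I)^{2k}$ to $Z_k$. The contribution of such a range therefore has $L^r$ norm at most
$$
C\kappa\,\xi^{1-2k}e^{-c|n|/\xi}.\tag{3.11}
$$
The sum over ranges converges geometrically away from $\kappa_n=\sigma(|n|+\sigma^{-2/3})^{1/2}$. Thus
$$
\|Z_k(n)\|_r\le C\Big(\frac{\sigma^2}{\kappa_n}\Big)^k\Big(\frac{\sigma^2}{\kappa_n^3}\Big)^{k-1}e^{-c\sigma^2|n|}.\tag{3.12}
$$
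Together with (2.3), this proves Theorem 1(c).

### 3.4 Reduction to a finite chain

Power sums are not continuous functions of a spectral measure, because atoms can merge. We now show that this does not happen.

Let $0\le E\le2$ and $|n|\le A\ell$. Define
$$
\nu=\ell\sum_\alpha a_n^\alpha\,\delta_{(E^\alpha-E)/\eta},\qquad Z_k[\nu]=\sum_sg(s)\,\nu(\{s\})^{2k}.
$$
Here $g$ belongs to a uniformly Lipschitz family supported in $[-A,A]$. The Stieltjes transform of $\nu$ is $\kappa G_{n0}(E+\eta\zeta)$. Primes refer to $H'$.

**Lemma 6.** *Let $\sigma\to0$.*

*(a) If $L/\ell\to\infty$, then $\kappa(G_{n0}-G'_{n0})(E+\eta\zeta)$, for non-real $\zeta$, and $Z_k[\nu]-Z_k[\nu']$ tend to zero in $L^1$, uniformly in $E,n,g,b$.*

*(b) If $\nu\to\nu_\infty$ vaguely in probability, then $Z_k[\nu]\to Z_k[\nu_\infty]$ in probability.*

*Proof.* Let $\Lambda_\delta(s)=(1-|s|/\delta)_+$ and
$$
Z_k^\delta[\nu]=\int g(s)\Big(\int\Lambda_\delta(s'-s)\,\nu(ds')\Big)^{2k-1}\nu(ds).
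$$
This functional is vaguely continuous on measures of bounded local mass, and it tends to $Z_k[\nu]$ as $\delta\to0$. We first show that this last convergence is uniform in $L^1$, for both $\nu$ and $\nu'$.

Consider the energy window $|s|\le A+1$. By (3.4), the mass of $|\nu|$ in it has bounded moments. Call an eigenstate *confined* if $\sum_{|j|>M\ell}\varphi_j^2\le1/4$. The other states in the window satisfy
$$
\sum(\varphi_0^\alpha)^2\le4\sum_{|j|>M\ell}\Gamma_j^2.
$$
By (3.6), (3.4) and the Cauchy–Schwarz inequality, they carry a mean mass $O(e^{-cM})$ of $|\nu|$.

Confined states have separated energies, by an argument of Kirsch–Simon type [14]. Suppose two of them differ in energy by $\delta'\eta$, with $\delta'\le1$. Their Wronskian is at most $\delta'\eta$ in modulus. Some normalised combination $w$ therefore has $R_0(w)^2\le\delta'/\ell$. It solves the equation at either energy with a source of norm at most $\delta'\eta$. By (3.2),
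$$
\sum_{|j|\le M\ell}w_j^2\le C_M\mathcal K^2\delta'.
$$
Confinement makes the left side at least $1/2$. Hence $\delta'\ge c_M/\mathcal K^2$.

So $Z_k=Z_k^\delta$ for the confined part, with probability tending to one as $\delta\to0$. Both functionals are Lipschitz in total variation, with constants polynomial in the mass. Letting $\delta\to0$ and then $M\to\infty$ proves the uniformity, and with it (b).

For (a), let $z=E+\eta\zeta$, $u=G\delta_0$ and $u'=G'\delta_0$. Let $\chi$ be a smooth cutoff, equal to one for $|j|\le L/3$ and to zero for $|j|\ge2L/3$. Then
$$
(H'-z)(\chi u-u')=[H,\chi]u,\qquad|([H,\chi]u)_j|\le C(\kappa/L)(R_j+R_{j-1}).
$$
Apply (3.3) on $O(L/\ell)$ blocks. The largest of their constants, $\mathcal K_*$, obeys $\|\mathcal K_*\|_r\le C_r(L/\ell)^{1/2}$. By (3.4), $\|u\|\le C\mathcal K\ell^{1/2}/\kappa$. Hence
$$
\|\chi u-u'\|\le C(\ell/L)\,\mathcal K_*\mathcal K\,\ell^{1/2}/\kappa.
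$$
Near $n$, $u-u'$ solves the homogeneous equation. A last use of (3.3) gives $\kappa\,\mathbb E|u_n-u'_n|\le C(\ell/L)^{1/2}$.

The Stieltjes transforms of $\nu$ and $\nu'$ thus approach each other, while $\int|\nu|(ds)/(1+s^2)$ and its primed version have bounded moments by (3.4). So $\nu-\nu'\to0$ vaguely in probability, and $Z_k^\delta[\nu]-Z_k^\delta[\nu']\to0$ in $L^1$. This proves (a). ∎

## 4 SCALING ANALYSIS

### 4.1 Inside the band

We prove Theorem 1(a). By reflection symmetry we take $n>0$. Put $p_0=(n/\xi_0)^{1/2}\asymp\kappa_n$, so that $p_0$ is bounded and $np_0\to\infty$. We may assume that $p_0$ converges.

Both $\sigma^2/\kappa_n$ and $\xi_0^{-1}F(n/\xi_0)$ are of order $p_0/n$. By (3.12), $Z_k=o((p_0/n)^k)$ for $k\ge2$. In view of section 2.3, it remains to show that
$$
Z_1(n)=\xi_0^{-1}F(n/\xi_0)+o(p_0/n)\quad\text{in }L^1.\tag{4.1}
$$

By (3.6) and (3.11), an arbitrarily small multiple of $p_0/n$ comes from energies outside the band, from a narrow interval around $E=0$, and from $\kappa/p_0\notin[1/A,A]$ with $A$ large. The corresponding parts of (1.5) are small too.

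Write $E=2\cos p$ and $\xi_p=\xi_0\sin^2p$. It is thus enough to treat smooth weights $g=g_0(p/p_0)$, on whose support $p/p_0$ stays in a compact subset of $(0,\infty)$ and $p$ stays below $\pi/2-c$. We must prove that
$$
Q:=\sum_\alpha g(E^\alpha)(a_n^\alpha)^2=\int\frac{dp}{\pi}\,\frac g{\xi_p}\,f\Big(\frac n{\xi_p}\Big)+o(p_0/n).\tag{4.2}
$$

#### *4.1.1 Average over the boundary condition*

On the support of $g$ we have $\ell\asymp n$. Split $g$ into $O(np_0)$ pieces of width comparable to $\eta$, and take $L=Kn$ with an integer $K\ge2$. By Lemma 6(a), replacing $H$ by $H'$ changes $nQ/p_0$ by an amount which vanishes in $L^1$ when $\sigma\to0$ and then $K\to\infty$. This is uniform in $b$.

Following Carmona [15], we may therefore average over $b$. We use the density $p_0/[\pi(p_0^2+(b-1)^2)]$. Let $u$ be the solution with $u_{-L-1}=0$. An energy is an eigenvalue of $H'$ when $b=u_{L+1}/u_L$, and $dE/db=u_L^2/\|u\|^2$, the norm being taken over $[-L,L]$. The averaged sum is exactly
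$$
Q_K=\frac{p_0}\pi\int dE\;g\;\frac{u_0^2\,u_n^2}{\big(p_0^2u_L^2+(u_{L+1}-u_L)^2\big)\|u\|^2}.\tag{4.3}
$$

#### *4.1.2 Diffusion limit at two energies*

Introduce Prüfer variables [16] by $u_m=A_m\sin\theta_m$ and $u_{m-1}=A_m\sin(\theta_m-p)$. With $\epsilon=\sigma/\sin p=O(n^{-1/2})$, the increment of $\ln A_m+i\theta_m$ is
$$
ip+\frac{i\epsilon\omega_m}2(1-e^{-2i\theta_m})+\frac{\epsilon^2\omega_m^2}8(1-e^{-2i\theta_m})^2+O(\epsilon^3).\tag{4.4}
$$
Take two momenta $p=p_0s$ and $p'=p_0s'$, with $s\ne s'$ fixed. Let $\alpha_m$ be one of $2\theta_m$, $4\theta_m$, $2\theta_m'$, $4\theta_m'$, $2\theta_m\pm2\theta_m'$. Its free increment $\Omega$ obeys $|1-e^{i\Omega}|\ge cp_0$.

By (4.4), $e^{i\alpha_{m+1}}-e^{i\Omega}e^{i\alpha_m}$ is a martingale difference of size $O(\epsilon)$, plus $O(\epsilon^2)$. Summing, we see that all partial sums of $e^{i\alpha_m}$ over $[-L,L]$ are $O(1/p_0)=o(n)$ in $L^2$, including their maximum. The oscillating terms thus drop out of the drift and of the quadratic covariation.

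By the martingale functional central limit theorem, the two log-amplitudes and the two slow phases $\theta_m-p(m+L+1)$ converge jointly on the scale $n$. The limits of the two log-amplitudes are independent. Since $\epsilon^2/8=1/\xi_p$, each has the form
$$
\ln(A_m/A_0)\to W(x)+x,\qquad x=m/\xi_p,\tag{4.5}
$$
with $W$ a two-sided standard Brownian motion. The same bound on partial sums gives $\|u\|^2=(\frac12+o(1))\sum_mA_m^2$ in probability.

#### *4.1.3 Self-averaging*

The bracket in (4.3) equals $p_0^2A_{L+1}^2w(\theta_{L+1})$, where
$$
w(\theta)=\sin^2(\theta-p)+p_0^{-2}\big(\sin\theta-\sin(\theta-p)\big)^2.
$$
This quadratic form is bounded above and below, and has determinant $(\sin p/p_0)^2$. The angular mean of $1/w$ is therefore $p_0/\sin p$.

Expand $\sin^2\theta_0\sin^2\theta_n/w(\theta_{L+1})$ in its uniformly summable Fourier series. The modes are $\exp 2i(j_0\theta_0+j_1\theta_n+j_2\theta_{L+1})$, with $|j_0|,|j_1|\le1$. Such a mode is the product of a function of the slow phases and the deterministic factor
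$$
\exp\Big(2i\,np_0s\,\big[(j_0+j_1+2j_2)K+j_1+O(1/n)\big]\Big).
$$
The leading integer in the square bracket vanishes only if $j_0=j_1=j_2=0$.

Now write the first two moments of $nQ_K/p_0$ as integrals over $s$ and over $(s,s')$. Lemma 3 bounds all moments of the integrands. By section 4.1.2, the expectations of the slow factors converge for $s\ne s'$. Since $np_0\to\infty$, dominated convergence and the Riemann–Lebesgue lemma remove every term containing a non-constant mode.

The remaining term of the second moment factorises, by independence of the limiting amplitudes. Hence $nQ_K/p_0$ has vanishing variance. Using $|dE|=2\sin p\,dp$, we get
$$
Q_K=\int\frac{dp}\pi\,g\;\mathbb E\Big[\frac{A_0^2}{A_{L+1}^2}\,\frac{A_n^2}{\sum_mA_m^2}\Big]+o(p_0/n).
$$
In the limit (4.5), $A_0^2/A_{L+1}^2$ is the Girsanov density which changes the drift on $x>0$ from $+1$ to $-1$. Letting $K\to\infty$ gives (4.2), with $f$ replaced by
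$$
\tilde f(y)=\mathbb E\,\frac{e^{2X(y)}}{\int_{-\infty}^\infty e^{2X(x)}dx},\qquad X(x)=W(x)-|x|.\tag{4.6}
$$

#### *4.1.4 Identification of the profile*

The evaluation of (4.6) follows ref. [6]. By Dufresne's identity [17], $\int_0^\infty e^{2X}dx$ is distributed as the inverse of twice a unit exponential variable. Its Laplace transform at $e^{2w}/2$ is $e^wK_1(e^w)$.

Use $1/J=\int dw\,e^{2w}\exp(-e^{2w}J/2)$ for the denominator of (4.6). The Markov property at $0$ and $y>0$, together with the Girsanov and Feynman–Kac formulas, gives
$$
\tilde f(y)=e^{-y/2}(\Phi,e^{-y\mathcal L}\Phi),\qquad\Phi(w)=e^{2w}K_1(e^w),\qquad\mathcal L=\tfrac12(-\partial_w^2+e^{2w}).
$$
The operator $\mathcal L$ has eigenfunctions $K_{ik}(e^w)$, eigenvalues $k^2/2$, and spectral weight $2\pi^{-2}k\sinh\pi k\,dk$. Moreover
$$
\int_0^\infty xK_1(x)K_{ik}(x)\,dx=\frac{\pi^2(1+k^2)}{4(1+\cosh\pi k)}.
$$
Hence $\tilde f=f$. This proves (4.1) and Theorem 1(a).

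### 4.2 Band edges

Put $\varepsilon=\sigma^{2/3}$ and $n=\lfloor x/\varepsilon\rfloor$. Define the walk $b_m$ by $b_0=0$ and $b_m-b_{m-1}=v_m/\varepsilon$. By the theorems of Donsker and Skorokhod, we may assume that $b_{\lfloor\cdot/\varepsilon\rfloor}\to B$ almost surely, uniformly on compact sets.

At energy $2-\varepsilon^2\mathcal E$, set $y_m=(u_{m+1}-u_m)/\varepsilon+b_mu_m$. The stationary equation becomes
$$
u_{m+1}-u_m=\varepsilon(y_m-b_mu_m),\qquad y_{m+1}-y_m=\varepsilon\big[b_m(y_m-b_mu_m)-\mathcal Eu_{m+1}\big].
$$
This is an Euler scheme for the linear system
$$
u'=y-Bu,\qquad y'=B(y-Bu)-\mathcal Eu,
$$
which is the definition of $\mathcal H_-u=\mathcal Eu$ [3]. Its coefficients converge locally uniformly, and so do its solutions.

For non-real $\mathcal E$, $L=\lfloor K/\varepsilon\rfloor$ and zero boundary term, $-\varepsilon G'_{n0}$ therefore converges to the Dirichlet Green function of $\mathcal H_-$ on $[-K,K]$. As $K\to\infty$, the latter tends to the Green function on the line, by the limit point property. By Lemma 6(a) at $E=2$, $-\varepsilon G_{n0}$ has this same limit in probability.

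Consequently $\nu$ converges vaguely to the measure with atoms $\varphi_\beta(0)\varphi_\beta(x)$ at minus the eigenvalues of $\mathcal H_-$. The lower edge gives $\mathcal H_+$, with the same $B$. The signs $(-1)^n$ disappear from the power sums.

Lemma 6(b) now gives convergence of the power sums in bounded windows at both edges. By (3.11), the energies with $\kappa>A\varepsilon$ contribute $O(1/A)$ to the mean of $\varepsilon^{-2k}Z_k$. Hence, in probability,
$$
\varepsilon^{-2k}Z_k(n)\to\sum_\beta\big(\varphi_\beta(0)\varphi_\beta(x)\big)^{2k}.\tag{4.7}
$$
The right side has finite moments, by (3.12) and Fatou's lemma. So (1.6) converges, and section 2.3 gives Theorem 1(b).

### 4.3 Moments of the probability density (participation numbers)

By (1.7), the limits in Theorem 1 hold with all moments. In fact the rescaled phase averages $\langle P_n(\infty)^q\rangle$ converge in $L^1$, since the power sums converge in probability. The sums below thus also converge in $L^1$ before averaging over disorder, which yields the statements about single samples.

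- **Normal regime $(q<2)$.** Put $n=\lfloor y\xi_0\rfloor$. For $y\ne0$, $\mathbb E(\xi_0P_n(\infty))^q\to\Gamma(q+1)F(y)^q$. The bound (1.7) provides the integrable majorant $C|y|^{-q/2}e^{-c|y|}$. This proves (1.8).

- **Anomalous regime $(q>2)$.** Put $n=\lfloor x\sigma^{-2/3}\rfloor$. The majorant is now $C(1+|x|)^{-q/2}$, which is integrable. Hence
$$
\sigma^{-(4q-2)/3}S_q(\infty)\to\int\mathbb E|\Psi(x)|^{2q}dx.
$$
The limit is positive, because the eigenfunctions are continuous and do not all vanish at the origin. Substituting $\sigma^2=8/\xi_0$ gives (1.10).

- **Marginal case $(q=2)$.** As $y\to0$, both ends of the integral (1.5) contribute, and $F(y)\approx c_*|y|^{-1/2}$ with
$$
c_*=\frac1\pi\int_0^\infty\frac{f(s)}{\sqrt s}\,ds=\frac{\sqrt{2\pi}}{16}\int_0^\infty\frac{(1+4k^2)\sqrt{1+k^2}}{\cosh^2(\pi k/2)}\,dk.\tag{4.8}
$$
The second form follows from (1.4), by integrating over $s$ and then by parts in $k$.

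  Theorem 1(a) holds along arbitrary sequences. So $\xi_0|n|\,\mathbb EP_n(\infty)^2$ is as close to $2c_*^2$ as we wish, uniformly for $A\xi_0^{1/3}\le|n|\le\xi_0/A$, when $A$ is large and $\sigma$ small. By (1.7), the other sites contribute $O_A(1/\xi_0)$. The sum of $1/|n|$ over this range, for both signs of $n$, is $\frac43\ln\xi_0+O_A(1)$. Hence $\lambda=8c_*^2/3$, which is (1.9).

This completes the proof of Theorem 2. A trapezoidal sum with step $1/2$ gives $1.990$ for the integral in (1.9), so that $\lambda\approx0.259$.

## 5 DISCUSSION

The outcome is summarised in Table 1. Each leading amplitude is independent of the shape of $h$.

| Range of $q$ | Dominant sites | Law of the local density | $S_q(\infty)$ |
|---|---|---|---|
| $q<2$ | $\lvert n\rvert\sim\xi_0$ | exponential, with mean $\xi_0^{-1}F(n/\xi_0)$ | $B_q\,\xi_0^{-(q-1)}$ |
| $q=2$ | $\xi_0^{1/3}\ll\lvert n\rvert\ll\xi_0$ | exponential, with mean $c_*(\xi_0\lvert n\rvert)^{-1/2}$ | $\lambda\ln\xi_0/\xi_0$ |
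| $q>2$ | $\lvert n\rvert\sim\xi_0^{1/3}$ | that of $\sigma^{4/3}\lvert\Psi\rvert^2$ | $B_q\,\xi_0^{-(2q-1)/3}$ |

**Table 1:** The three regimes of the localised wave packet.

In real space, bifractality comes from an inverse square-root cusp of the profile, which is rounded off at $|n|\sim\xi_0^{1/3}$. The threshold $q=2$ is the value at which the $q$-th power of this cusp ceases to be integrable.

The exact $\lambda\approx0.259$ is close to the slope $0.253$ fitted in ref. [1]. Interference is essential to this agreement. It produces the factor $\Gamma(q+1)$, and without it $\lambda$ would be halved.

Two further results come with the proof. Summing (3.6) over cells gives
$$
\mathbb E\sup_t|\psi_n(t)|\le Ce^{-c|n|/\xi_0},
$$
with constants independent of the weak disorder strength. Theorem 1 also gives $\sum_n|n|^q\,\mathbb EP_n(\infty)\approx\xi_0^q\int|y|^qF(y)\,dy$, which proves the law for the moments of the position that ref. [1] inferred from diagrammatic theory.

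Several questions remain open. We have not determined the subleading constant $\mu$, nor evaluated (1.10) in closed form, and we have assumed bounded potentials. Our limits are taken in the order $t\to\infty$, then $\sigma\to0$. The crossover at finite $t/\xi_0$ conjectured in ref. [1] is therefore not proved here. It would require the cancellation between distant energies to be established at finite times.
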